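# A linear proof of the correspondence of holomorphic disks under GIT quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Kim proved that marked holomorphic disks bounded by a $G$-invariant Lagrangian $L$ in the semistable locus correspond, modulo $G$, to marked holomorphic disks bounded by $L/G$ in the GIT quotient. His proof rests on Donaldson's solution of the Dirichlet problem for the Hermitian–Yang–Mills equation. We give a proof in which the required lift of a disk is obtained by inverting one linear operator of the form identity plus compact. The idea is to embed $G$ in an orthogonal group rather than a unitary group, which allows the boundary condition to be replaced by a linear one.

## 1. Introduction

### Setting

Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$ and complexification $\mathbb G$. Let $q\colon P\to M$ be a holomorphic principal $\mathbb G$-bundle, and let $P_G\subset P$ be a smooth reduction to $G$. Let $K\subset M$ be a connected totally real submanifold with $\dim_{\mathbb R}K=\dim_{\mathbb C}M$, and put $L=P_G|_K$. Then $L$ is totally real of maximal dimension in $P$, and $L/G=K$.

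Kim [K1, Assumption 3.1] works in the following special case, which we call the *Kähler setting*. The manifolds $(P,\omega)$ and $(M,\omega_M)$ are Kähler, the forms $\omega$ and $q^*\omega_M$ agree on $P_G$, and $L$ is Lagrangian. The main example is a GIT quotient $X^{ss}\to X/\!/\mathbb G$, where $G$ acts freely on the moment level $P_G=\mu^{-1}(0)$.

Let $\mathbb D$ be the closed unit disk. Smooth maps on $\mathbb D$ are smooth up to the boundary. For $\beta\in\pi_2(P,L)$, let $\widetilde{\mathcal M}(L,\beta)$ be the space of smooth holomorphic maps $(\mathbb D,\partial\mathbb D)\to(P,L)$ of class $\beta$, with the $C^\infty$ topology. Moving the marked point to $1$, the moduli space of disks with one boundary marked point is
$$
\mathcal M_1(L,\beta)=\widetilde{\mathcal M}(L,\beta)/\Gamma,\qquad \Gamma=\operatorname{Aut}(\mathbb D,1).
$$
Its evaluation map is $\mathrm{ev}[u]=u(1)$.

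The class $\beta$ is *regular* if the linearized Cauchy–Riemann operator $D_u$ is onto for every $u\in\widetilde{\mathcal M}(L,\beta)$. For regular $\beta\ne0$, the space $\mathcal M_1(L,\beta)$ is a manifold with tangent spaces $\ker D_u/\operatorname{Lie}\Gamma$. An orientation and a spin structure on $L$ orient it. If it is compact, the disk count $n_\beta$ is the degree of $\mathrm{ev}$, taken to be zero when the dimensions differ. We use the same notation for $(M,K)$.

Fix an orientation of $\mathfrak g$. As in [K1], orientations of the total space and base of a principal $G$-bundle are related by the rule "base first, then $\mathfrak g$". If $K$ is oriented and spin, we give $TL\cong q^*TK\oplus\mathfrak g$ the product orientation and spin structure.

**Theorem.** *Let $\beta\in\pi_2(P,L)$ and $\alpha=q_*\beta$.*

**(a)** *The map $q_*\colon\pi_2(P,L)\to\pi_2(M,K)$ is an isomorphism preserving the Maslov index. In the Kähler setting it also preserves area.*

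**(b)** *The map*
$$
\Phi\colon\mathcal M_1(L,\beta)\to\mathcal M_1(K,\alpha)\times_KL,\qquad [u]\mapsto([q\circ u],u(1)),
$$
*is a $G$-equivariant homeomorphism. Hence the induced map*
$$
\phi\colon\mathcal M_1(L,\beta)/G\to\mathcal M_1(K,\alpha)
$$
*is a homeomorphism, and $\mathcal M_1(L,\beta)$ is compact if and only if $\mathcal M_1(K,\alpha)$ is.*

**(c)** *The class $\beta$ is regular if and only if $\alpha$ is. If they are regular and nonzero, then $\Phi$ and $\phi$ are diffeomorphisms.*

**(d)** *Suppose that $\beta\neq0$ is regular and that $K$ is oriented and spin. Then $\phi$ preserves orientations. If the moduli spaces are also compact, then $\phi$ preserves fundamental classes and $n_\beta=n_\alpha$.*

In the Kähler setting the class $0$ contains only constant disks, and $\phi$ is the identity of $K$. The theorem therefore contains Kim's main result [K1, Theorem A], stated precisely there as Theorem 3.13 and Corollary 3.14. His formula for the disk potential [K1, Theorem B] is deduced in Section 5.

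### Previous work

The difficulty is to lift a holomorphic disk in $(M,K)$ to one in $(P,L)$. Following an idea of Schultz [Sc], Kim applies Donaldson's theorem [D], which is proved by a nonlinear heat flow. It provides a flat Hermitian metric with prescribed boundary values, and parallel transport then gives the lift. Injectivity of $\phi$ is proved separately, and continuity of $\phi^{-1}$ is deduced from compactness. The sequel [K2] quotes this lifting result. For regular classes it uses invariance of domain to transfer compactness from the base to the total space.

For a torus $G$, the lifting problem is scalar and elementary. For general $G$ there is a second classical route. One trivializes the pulled-back bundle holomorphically up to the boundary, and then applies the Iwasawa factorization of loop groups [PS, Chapter 8]. For $G=U(n)$ this factorization is the smooth form of a theorem of Wiener and Masani [WM]. Lempert [Le] and Wu [Wu] solve the associated Dirichlet problem by the continuity method.

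### What is new

The main contribution is the proof, which uses none of these existence theorems. Lifting a disk amounts to solving
$$
\bar\partial g+Ag=0,\qquad g(\mathbb D)\subset\mathbb G,\qquad g(\partial\mathbb D)\subset G.
$$
We embed $G$ in $SO(N)$, drop both nonlinear constraints, and require only that the matrix $g$ be *real* on $\partial\mathbb D$, with $g(1)=I$. One short lemma solves this linear problem. A second application of the same lemma shows that the dropped constraints hold automatically.

The analytic inputs for the lifting are the scalar Dirichlet problem, the Sobolev and Rellich embeddings, and the Fredholm alternative. Existence, uniqueness and continuous dependence of the lift are obtained together. Consequently (b) needs no regularity, compactness or Kähler hypothesis, and (c) gives a diffeomorphism where [K1, K2] give a homeomorphism. The loop group factorization comes out as a corollary.

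Several ingredients are borrowed. Combining a vanishing argument with the Fredholm alternative is classical for Riemann–Hilbert problems; see [GK]. The use of a complex-bilinear metric on holomorphic sections that are real on the boundary, as in Lemma 2, is familiar from free boundary minimal disks [F, FS]. The exact sequence (5) below is also used in [K1]. To my knowledge, the linear solution of the lifting problem for arbitrary $G$ (Proposition 3) is new.

## 2. A linear boundary value problem

Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Let $H^k$ denote the $L^2$ Sobolev spaces on $\mathbb D$, regarded as real Hilbert spaces. The maximum principle, applied to the imaginary part, gives the following fact.

> $(*)$ A function that is continuous on $\mathbb D$, holomorphic inside, and real on $\partial\mathbb D$ is constant.

We first recall the classical Schwarz problem.

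**Lemma 1.** *Let $k\ge1$. For each $h\in H^k(\mathbb D,\mathbb C)$ there is a unique $\mathcal Sh\in H^{k+1}(\mathbb D,\mathbb C)$ such that*
$$
\bar\partial(\mathcal Sh)=h,\qquad (\mathcal Sh)(\partial\mathbb D)\subset\mathbb R,\qquad(\mathcal Sh)(1)=0 .
$$
*The operator $\mathcal S\colon H^k\to H^{k+1}$ is real-linear and bounded.*

*Proof.* Uniqueness follows from $(*)$. For existence we solve the scalar Dirichlet problem twice [E, §6.3]. Let $w\in H^{k+2}$ solve $\Delta w=4h$ with zero boundary values, so that $\bar\partial(\partial w)=h$. Let $b\in H^{k+1}$ be the harmonic function equal to $\operatorname{Im}\partial w$ on $\partial\mathbb D$. Choose a real function $a$ with $a+ib$ holomorphic. The Cauchy–Riemann equations give $a\in H^{k+1}$. Put $\mathcal Sh=\partial w-(a+ib)$, choosing the additive constant in $a$ so that $(\mathcal Sh)(1)=0$. Each step is bounded and real-linear. ∎

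Now let $V$ be a finite-dimensional Euclidean space. Extend its inner product *complex-bilinearly* to $V_{\mathbb C}=V\otimes\mathbb C$, and let $\mathcal S$ act componentwise on $V_{\mathbb C}$-valued functions.

**Lemma 2.** *Let $A\colon\mathbb D\to\mathfrak{so}(V)\otimes\mathbb C$ be smooth. Consider smooth solutions $f\colon\mathbb D\to V_{\mathbb C}$ of*
$$
\bar\partial f+Af=0,\qquad f(\partial\mathbb D)\subset V. \tag{1}
$$

*(i) For any two solutions $f,f'$, the function $\langle f,f'\rangle$ is constant.*

*(ii) A solution that vanishes at one point of $\mathbb D$ vanishes identically.*

*(iii) For each $c\in V$ there is exactly one solution with $f(1)=c$. It depends continuously on $A$ in the $C^\infty$ topology.*

*Proof.* (i) Since $A$ is skew, $\bar\partial\langle f,f'\rangle=-\langle Af,f'\rangle-\langle f,Af'\rangle=0$. The function $\langle f,f'\rangle$ is real on $\partial\mathbb D$, so $(*)$ applies.

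For the other two parts, fix $k\geq1$ and define an operator on $H^k(\mathbb D,V_{\mathbb C})$ by
$$
R_Af=f+\mathcal S(Af).
$$
By Rellich's theorem, $R_A$ is the identity plus a compact operator. For $c\in V$ we have
$$
R_Af=c\iff f\text{ is a smooth solution of (1) with }f(1)=c. \tag{2}
$$
Indeed, the equation $c-f=\mathcal S(Af)$ forces $f$ to be smooth, because $\mathcal S$ gains a derivative. By Lemma 1, this equation says exactly that $\bar\partial f=-Af$, that $f$ is real on $\partial\mathbb D$, and that $f(1)=c$.

(ii) If a solution $f$ vanishes somewhere, then $\langle f,f\rangle\equiv0$ by (i). Since $f$ is real on $\partial\mathbb D$, it vanishes on all of $\partial\mathbb D$. Therefore $f,zf,z^2f,\dots$ are all solutions vanishing at $1$. By (2) they lie in the finite-dimensional space $\ker R_A$. So some nonzero polynomial in $z$ annihilates $f$, and $f=0$.

(iii) By (2) and (ii), $R_A$ is injective. By the Fredholm alternative it is invertible, so the unique solution is $R_A^{-1}c$. For every $k$, the operator $R_A$ depends continuously on $A$ in operator norm, and hence so does its inverse. ∎

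## 3. Lifting disks

We use two textbook facts about compact groups [BtD, III.4 and III.8]. First, $G$ has a faithful real representation, so we may assume $G\subset SO(N)$. Second, $\mathbb G$ is then a closed complex subgroup of $GL_N(\mathbb C)$ with Lie algebra $\mathfrak g_{\mathbb C}=\mathfrak g\oplus i\mathfrak g$, and the polar map $G\times\mathfrak g\to\mathbb G$, $(k,\xi)\mapsto k\exp(i\xi)$, is a diffeomorphism.

**Proposition 3.** *For every smooth $A\colon\mathbb D\to\mathfrak g_{\mathbb C}$ there is a unique smooth $g\colon\mathbb D\to\mathbb G$ with*
$$
\bar\partial g+Ag=0,\qquad g(\partial\mathbb D)\subset G,\qquad g(1)=I .
$$
*It depends continuously on $A$ in the $C^\infty$ topology.*

*Proof.* Apply Lemma 2 with $V=\mathbb R^N$, one column at a time. We obtain a unique smooth matrix function $g$ that satisfies $\bar\partial g=-Ag$ and $g(1)=I$ and is real on $\partial\mathbb D$. It depends continuously on $A$. Since $G$ consists of real matrices, it remains only to show that $g(\mathbb D)\subset\mathbb G$ and $g(\partial\mathbb D)\subset G$.

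By Lemma 2(i), $g^{\mathsf T}g=I$, so $g$ is invertible. Define $B$ by $\partial g=-Bg$. The identity $\partial\bar\partial g=\bar\partial\partial g$ reads
$$
\bar\partial B+[A,B]=\partial A. \tag{3}
$$

We claim that $B$ takes values in $\mathfrak g_{\mathbb C}$. Let $W$ be the orthogonal complement of $\mathfrak g$ in the real $N\times N$ matrices, for the inner product $\operatorname{tr}(X^{\mathsf T}Y)$. Let $\pi$ be the orthogonal projection onto $W$, extended complex-linearly. Conjugation by $G$ is orthogonal and preserves $\mathfrak g$. Hence $\operatorname{ad}A$ commutes with $\pi$ and defines a map $\mathbb D\to\mathfrak{so}(W)\otimes\mathbb C$.

Put $f=iz\,\pi(B)$. Since $\pi(\partial A)=0$, equation (3) gives
$$
\bar\partial f+[A,f]=0 .
$$
On the circle $z=e^{i\theta}$ the matrix
$$
-(\partial_\theta g)g^{-1}=izB-i\bar zA
$$
is real, because $g$ is real there. Its image under $\pi$ is $f$, so $f(\partial\mathbb D)\subset W$. Thus $f$ solves (1) for the pair $(W,\operatorname{ad}A)$. But $f(0)=0$, so $f\equiv0$ by Lemma 2(ii). This proves the claim.

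It follows that $dg\,g^{-1}=-B\,dz-A\,d\bar z$ takes values in $\mathfrak g_{\mathbb C}$. Along $\partial\mathbb D$ it is also real, so there it takes values in $\mathfrak g$. By uniqueness for linear ODEs, a matrix path $\gamma$ starting at $I$ stays in a Lie subgroup whenever $\dot\gamma\gamma^{-1}$ stays in its Lie algebra. Applying this to $g$ along paths from $1$ gives $g(\mathbb D)\subset\mathbb G$ and $g(\partial\mathbb D)\subset G$. ∎

**Proposition 4.** *Let $v\colon(\mathbb D,\partial\mathbb D)\to(M,K)$ be a holomorphic disk, and let $p\in L$ lie over $v(1)$. There is a unique holomorphic disk $u\colon(\mathbb D,\partial\mathbb D)\to(P,L)$ with $q\circ u=v$ and $u(1)=p$. It depends continuously on $(v,p)$ in the $C^\infty$ topology.*

*Proof.* Fix a connection on $P_G$. Let $s(z)\in P_G$ be the parallel transport of $p$ along the path $t\mapsto v(1-t+tz)$, $0\le t\le1$. Then $s$ is a smooth lift of $v$ that depends continuously on $(v,p)$. It satisfies $s(1)=p$ and $s(\partial\mathbb D)\subset P_G|_K=L$. The smooth lifts to $P$ with these two properties are exactly the maps $sg$, where $g\colon\mathbb D\to\mathbb G$ is smooth, $g(1)=I$ and $g(\partial\mathbb D)\subset G$.

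In a local holomorphic trivialization of $P$, write $s=(v,\sigma)$ and put $A=\sigma^{-1}\bar\partial\sigma$. A change of trivialization multiplies $\sigma$ on the left by a holomorphic map, which does not change $A$. So $A\colon\mathbb D\to\mathfrak g_{\mathbb C}$ is globally defined, and it depends continuously on $s$. Since
$$
\bar\partial(\sigma g)=\sigma(\bar\partial g+Ag), \tag{4}
$$
the lift $sg$ is holomorphic if and only if $\bar\partial g+Ag=0$. Now apply Proposition 3. ∎

## 4. Proof of the theorem

**Proof of (a).** By the polar decomposition, $(p,\xi)\mapsto p\exp(i\xi)$ is a diffeomorphism $P_G\times\mathfrak g\to P$. So $P$ deformation retracts onto $P_G$. Since $L$ is the full preimage of $K$ in the fibre bundle $P_G\to M$, homotopy lifting [Sp, Theorem 7.2.8] gives
$$
\pi_2(P,L)\cong\pi_2(P_G,L)\cong\pi_2(M,K).
$$
Free homotopy classes of disks also correspond bijectively, because $G$ is connected and so $\pi_1(L)\to\pi_1(K)$ is onto. In the Kähler setting areas agree, since every class has a representative in $P_G$, where $\omega=q^*\omega_M$.

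Let $u$ be a smooth disk in $(P,L)$ and let $v=q\circ u$. The infinitesimal action and $dq$ give an exact sequence of bundle pairs over $(\mathbb D,\partial\mathbb D)$:
$$
0\to(\mathfrak g_{\mathbb C},\mathfrak g)\to(u^*TP,u^*TL)\to(v^*TM,v^*TK)\to0. \tag{5}
$$
The first pair is trivial, so $u$ and $v$ have the same Maslov index.

**Proof of (b).** By (a) and Proposition 4, the map $u\mapsto(q\circ u,u(1))$ is a homeomorphism
$$
\widetilde{\mathcal M}(L,\beta)\to\widetilde{\mathcal M}(K,\alpha)\times_KL.
$$
It is $\Gamma\times G$-equivariant, where on the right $\Gamma$ acts on the first factor and $G$ on the second. Dividing by $\Gamma$ gives $\Phi$. The target of $\Phi$ is the principal $G$-bundle $\mathrm{ev}^*L$ over $\mathcal M_1(K,\alpha)$. Dividing by the compact group $G$ gives the remaining assertions.

**Proof of (c).** Let $u$ be holomorphic. The connection splits the real bundles in (5) over $\partial\mathbb D$. Complexify this splitting and extend it over $\mathbb D$ by a partition of unity. This identifies
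$$
(u^*TP,u^*TL)=(v^*TM,v^*TK)\oplus(\mathfrak g_{\mathbb C},\mathfrak g).
$$
We let the linearized operators act from $H^2$ sections satisfying the boundary condition to $H^1$ sections.

Since $q$ is holomorphic, $dq\circ D_u=D_v\circ dq$. Linearizing (4) at $g=I$, with $s=u$ and hence $A=0$, shows that $D_u$ is the standard $\bar\partial$ on the second summand. Thus $D_u$ is the member $t=1$ of the family of Cauchy–Riemann operators
$$
D^t(\eta,\zeta)=(D_v\eta,\ \bar\partial\zeta+tC\eta),\qquad0\le t\le1,
$$
for some operator $C$ of order zero. By Lemma 1, $D^t$ is onto if and only if $D_v$ is. Every disk of class $\alpha$ lifts to a disk of class $\beta$, so $\beta$ is regular if and only if $\alpha$ is.

By Lemma 1 and $(*)$, we also have isomorphisms
$$
j_t\colon\ker D_v\oplus\mathfrak g\to\ker D^t,\qquad(\eta,\xi)\mapsto\bigl(\eta,\ \xi-t\,\mathcal S(C\eta)\bigr). \tag{6}
$$
Suppose that $\beta\ne0$ is regular. Taking $t=1$ and dividing by $\operatorname{Lie}\Gamma$, we obtain a commutative diagram with exact rows:
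$$
\begin{array}{ccccccccc}
0&\to&\mathfrak g&\to&T_{[u]}\mathcal M_1(L,\beta)&\to&T_{[v]}\mathcal M_1(K,\alpha)&\to&0\\
&&\Vert&&\downarrow{\scriptstyle d\,\mathrm{ev}}&&\downarrow{\scriptstyle d\,\mathrm{ev}}\\
0&\to&\mathfrak g&\to&T_{u(1)}L&\to&T_{v(1)}K&\to&0 .
\end{array} \tag{7}
$$
Hence the smooth bijection $\Phi$ has invertible differential. So $\Phi$ is a diffeomorphism, and so is $\phi$.

**Proof of (d).** We recall the definition of the orientations [FOOO, §8.1], which is the one used in [K1]. Consider a Cauchy–Riemann operator on a bundle pair $(E,F)$ of rank $n$ over the disk. An orientation and a spin structure on $F$ determine a stable trivialization of $F$ up to homotopy. After pinching off a sphere, this trivialization identifies the index of the operator with the sum of $\mathbb R^n$ and a virtual complex vector space, and so orients it. The resulting orientation has three properties:

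- It varies continuously with the operator.
- It respects direct sums, since the complex summands have even real dimension.
- For $\bar\partial$ on the trivial pair $(\mathbb C^n,\mathbb R^n)$, it is the standard orientation of the kernel $\mathbb R^n$.

We have $D^0=D_v\oplus\bar\partial$, and $L$ carries the product spin structure. By the last two properties, the map $j_0$ in (6) preserves orientations. All the operators $D^t$ are onto, so by continuity $j_1$ preserves orientations too. Dividing by $\operatorname{Lie}\Gamma$ introduces no sign, because $\dim\Gamma=2$. Hence the top row of (7) is oriented by the rule "base first, then $\mathfrak g$". This says that $\phi$ preserves orientations, and therefore fundamental classes in the compact case.

Finally, suppose that the moduli spaces are compact. By (7), $\dim\mathcal M_1(L,\beta)=\dim L$ if and only if $\dim\mathcal M_1(K,\alpha)=\dim K$. If these equalities fail, both counts are zero. Otherwise, choose a regular value $x\in K$ of $\mathrm{ev}$ and a point $p\in L$ over it. By (b), $[u]\mapsto[q\circ u]$ is a bijection $\mathrm{ev}^{-1}(p)\to\mathrm{ev}^{-1}(x)$. By (7), $p$ is a regular value. Corresponding points have the same sign, because both rows of (7) are oriented by the same rule. Therefore $n_\beta=n_\alpha$. ∎

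## 5. Two consequences

### The disk potential

Take the GIT setting of [K1, Theorem B], with $P=X^{ss}$ and $M=X/\!/\mathbb G$. There $G$, $L$ and $K$ are tori, and $L$ has the product spin structure. Kim assumes that:

- nonconstant holomorphic disks on $L$ have Maslov index at least two;
- the complex structure is regular, and evaluation is submersive for the Maslov index two classes in $X^{ss}$;
- nonconstant holomorphic spheres in $X$ and in $M$ have positive Chern number.

The first two conditions pass from $L$ to $K$, by the theorem and (7). With Novikov variable $T$, the disk potentials are the following sums over classes of Maslov index two:
$$
W_L=\sum_{\beta\in\pi_2(X,L)}n_\beta\,\mathbf y^{\partial\beta}\,T^{\omega(\beta)/2\pi},\qquad
W_K=\sum_{\alpha\in\pi_2(M,K)}n_\alpha\,\mathbf z^{\partial\alpha}\,T^{\omega_M(\alpha)/2\pi}.
$$
A class $\beta\in\pi_2(X,L)$ is *semistable* if all its holomorphic disks lie in $X^{ss}$. It is *fully excluded* if none does. Let $W_L^{ss}$ be the part of $W_L$ coming from semistable classes.

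**Corollary 5** ([K1, Theorem B]). *Suppose in addition that every class of Maslov index two is semistable or fully excluded. Then $W_K$ is obtained from $W_L^{ss}$ by the substitution $\mathbf y^\gamma\mapsto\mathbf z^{q_*\gamma}$ for $\gamma\in\pi_1(L)$.*

*Proof.* By hypothesis, a holomorphic disk of Maslov index two lies in $X^{ss}$ exactly when its class is semistable. Fix a generic $p\in L$. Then $W_L^{ss}$ is the signed sum of the monomials $\mathbf y^{[u|_{\partial\mathbb D}]}T^{\omega(u)/2\pi}$ over all Maslov index two disks $[u]$ in $P$ with $u(1)=p$. By the theorem and (7), the map $[u]\mapsto[q\circ u]$ is a bijection from these disks onto the Maslov index two disks in $M$ whose marked point maps to $q(p)$. It preserves signs and areas, and it acts by $q_*$ on boundary classes. ∎

### Loop group factorization

The factorization underlying the classical route to the lifting follows from Proposition 3.

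**Corollary 6** (cf. [PS, Theorem 8.1.1]). *Every smooth loop $\gamma\colon\partial\mathbb D\to\mathbb G$ is a product $\gamma_+\gamma_G$, where $\gamma_G$ is a smooth loop in $G$ and $\gamma_+$ extends to a smooth holomorphic map $\mathbb D\to\mathbb G$.*

*Proof.* By the polar decomposition, $\gamma=\exp(i\xi)k$ with smooth loops $\xi$ in $\mathfrak g$ and $k$ in $G$. Extend $\xi$ smoothly over $\mathbb D$ and put $\sigma=\exp(i\xi)$. Let $g$ be given by Proposition 3 for $A=\sigma^{-1}\bar\partial\sigma$. By (4), $\gamma_+=\sigma g$ is holomorphic, and we take $\gamma_G=g^{-1}k$. ∎
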